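\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\qeff}{q_{\mathrm{eff}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
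\renewcommand{\Im}{\operatorname{Im}}
\title{P\'olya's Theorem for Elephant Random Walks\\ with Nonlinear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study walks on $\Z^d$ whose next step has a law given by a function of the empirical distribution of the past steps. This class contains the elephant random walks with any number of memory channels. For $d\ge3$ we prove that every elliptic Lipschitz rule gives a transient walk, whatever its mean-field dynamics, and that the exact regularity threshold is the H\"older exponent $1/(d-1)$. In the plane we give a recurrence test for all elliptic Lipschitz rules. We then prove that, at a linearly stable equilibrium of a smooth rule, the planar walk is recurrent if and only if it is diffusive, and that an explicit condition on finitely many derivatives of the rule decides which case occurs. For symmetric rules this confirms the effective-parameter relation asked about by Ngoc [arXiv:2609.06641]; for instance, a planar two-channel walk is recurrent exactly when $p<9/16$. Without symmetry the relation fails, and no fixed number of derivatives decides recurrence.
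\end{abstract}

\tableofcontents

\section{Introduction}

The elephant random walk (ERW) on $\Z^d$ remembers its whole past. At each time it recalls one of its earlier steps, chosen uniformly. It repeats that step with probability $q\in(0,1)$, and otherwise takes one of the other $2d-1$ unit steps, chosen uniformly. Its position $E_n$ therefore has the linear drift
\begin{equation}\label{eq:classical}
\E(E_{n+1}-E_n\mid E_1,\dots,E_n)=\frac{2dq-1}{2d-1}\,\frac{E_n}{n}.
\end{equation}
The one-dimensional model is due to Sch\"utz and Trimper~\cite{ST}. Its limit theory was developed in \cite{BB,Bercu,CGS} and extended to $\Z^d$ by Bercu and Laulin~\cite{BL}.

A basic question is how such memory affects P\'olya's theorem, by which simple random walk is recurrent exactly when $d\le2$. Bertoin~\cite{Bertoin} conjectured that the ERW is transient for $d\ge3$ and pointed to the plane as the difficult case. Qin~\cite{Qin} settled both problems: the ERW is recurrent if and only if
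\begin{equation}\label{eq:qin}
d=1\text{ and }q\le\tfrac34,\qquad\text{or}\qquad d=2\text{ and }q<\tfrac58 .
\end{equation}
Curien and Laulin~\cite{CL} gave another proof of planar recurrence, by a change of measure. Peres and Qin~\cite{PQ} bounded the transition probabilities of a large class of step-reinforced walks by $Cn^{-d/2}$, using the fresh steps that are never recalled. In all these models the walker recalls one step at a time.

When several steps are recalled together, the transition probabilities become nonlinear functions of the past frequencies, as in the urns of Hill, Lane and Sudderth~\cite{HLS}. Saha~\cite{Saha} introduced such walks with several memory channels, and Maulik, Roy and Sadhukhan~\cite{MRS1} proposed a general nonlinear model in any dimension. Stochastic approximation gives laws of large numbers and fluctuation theorems for these processes \cite{LMS,MRS1,Zhang}, and Ngoc and Nguyen~\cite{NN} obtained limit theorems for walks with a power-law drift in space and time. Known recurrence criteria are one-dimensional. They include those of Menshikov and Volkov~\cite{MV} and of \cite{MRS1}, and the threshold $p=11/16$ for the two-channel walk, which was established in \cite{MRS2} and by Ngoc~\cite{Ngoc}. Ngoc's proof compares the walk with a classical ERW having an effective memory parameter. His paper ends by asking about more channels and higher dimensions, and in particular whether an effective parameter links such models to the thresholds \eqref{eq:qin}. We answer this as part of a recurrence theory for general nonlinear rules.

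\subsection{The model and main results}

Let $\A$ be a finite set of step types. The type $a$ produces the displacement $v_a\in\Z^d$. We assume that the vectors $v_a$ generate the group $\Z^d$ and do not lie in an affine hyperplane. Let $\Delta\subset\R^\A$ be the simplex of probability vectors, let $T$ be the space of vectors in $\R^\A$ with zero sum, and put $Vz:=\sum_az_av_a$. A \emph{rule} is a map $F:\Delta\to\Delta$.

Write $\xi_n$ for the type of the $n$th step, $\F_n:=\sigma(\xi_1,\dots,\xi_n)$, and $N_n\in\Z^\A$ for the vector that counts the types among the first $n$ steps. The first $n_0\ge1$ steps have an arbitrary law, and for $n\ge n_0$,
\begin{equation}\label{eq:model}
\Pp(\xi_{n+1}=a\mid\F_n)=F_a(Z_n),\qquad Z_n:=\frac{N_n}{n},\qquad S_n:=VN_n .
\end{equation}
Thus $S_n$ is the position of the walker. If the walker recalls $k$ past steps independently and decides, possibly at random, from what it has recalled, then $F$ is a polynomial of degree at most $k$. We call such an $F$ a \emph{$k$-channel rule}.

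The walk is \emph{recurrent} on an event if, almost surely on that event, it visits every site infinitely often. It is \emph{transient} on the event if $|S_n|\to\infty$ almost surely there. It is \emph{diffusive} on an event $E$ of positive probability if $(S_n/\sqrt n)$ is tight under $\Pp(\,\cdot\mid E)$. We work on the event of ellipticity
\[
\cE:=\Bigl\{\liminf_{n\to\infty}\min_aF_a(Z_n)>0\Bigr\}.
\]
It has probability one if $F$ is continuous and \emph{positive}, meaning that $F_a(z)>0$ for all $a$ and $z$.

Ellipticity alone does not force an adapted walk to be transient in high dimensions~\cite{PPS}. Our first theorem identifies the regularity of $F$ that does. It makes no assumption on the long-time behavior of $Z_n$.

\begin{theorem}\label{thm:high}
Let $d\ge3$ and $\gamma\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F$ is $\gamma$-H\"older and $\gamma>1/(d-1)$, then the walk is transient on $\cE$. If $F$ is also positive, then $\sup_x\Pp(S_n=x)\le Cn^{-d\gamma/(1+\gamma)}$.
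\item If $\gamma\le1/(d-1)$, there is a positive $\gamma$-H\"older rule whose walk is recurrent.
\end{enumerate}
\end{theorem}

For the remaining results $F$ is Lipschitz, and $\phi_t$ denotes the flow on $\Delta$ of the mean-field equation $\dot z=F(z)-z$. A \emph{stable equilibrium} is a point $u$ in the interior of $\Delta$ such that $F(u)=u$, the rule is $C^\infty$ near $u$, and all eigenvalues of
\[
B:=DF(u)-I:\ T\longrightarrow T
\]
have negative real part. We set $\cC_u:=\{Z_n\to u\}\subset\cE$ and assume that $\Pp(\cC_u)>0$. An interior equilibrium of a smooth rule at which $B$ has an eigenvalue with positive real part is almost surely not the limit~\cite{Pemantle}, so no hyperbolic interior equilibrium is lost by this restriction.

If $Vu\ne0$, the walk is ballistic on $\cC_u$. Suppose that $Vu=0$. For a small neighborhood $U$ of $u$, define
\begin{equation}\label{eq:Psi}
\Psi(t):=1+e^{t/2}\sup_{z\in U}|V\phi_t(z)|,\qquad \psi(t):=e^{t/2}\,\|Ve^{tB}\| .
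\end{equation}
These functions compare the velocity with $e^{-t/2}$, along the mean-field equation and along its linearization. The order of growth of $\Psi$ does not depend on $U$; see Lemma~\ref{lem:flow}. The decisive condition is
\begin{equation}\label{eq:D}
\Psi\text{ is bounded}\qquad\text{and}\qquad\psi(t)\longrightarrow0. \tag{D}
\end{equation}
The following dichotomy is our main result.

\begin{theorem}\label{thm:main}
Let $d=2$, and let $u$ be a stable equilibrium with $Vu=0$. If \eqref{eq:D} holds, the walk is diffusive and recurrent on $\cC_u$. If \eqref{eq:D} fails, the walk is transient on $\cC_u$ and is not diffusive there.
\end{theorem}

There is no condition on multiplicities, Jordan blocks or resonances, and all critical cases are included. By Lemma~\ref{lem:flow}, condition \eqref{eq:D} can be checked by linear algebra from a Taylor polynomial of $F$ at $u$. For the classical ERW it reads $q<5/8$.

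The proof uses a test that holds for arbitrary mean-field dynamics, including cycles and chaos.

\begin{theorem}\label{thm:test}
Let $d=2$ and let $F$ be Lipschitz.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The walk is recurrent on the part of $\cE$ where, for some $M<\infty$,
\begin{equation}\label{eq:R}
\limsup_{N\to\infty}\frac1{\log\log N}\sum_{n=3}^N\frac{\1\{|S_n|\le M\sqrt n\}}{n\log n}>0 .
\end{equation}
In particular, it is recurrent on every subevent of $\cE$ on which it is diffusive. Both assertions also hold for $d=1$.
\item The walk is transient on the part of $\cE$ where
\begin{equation}\label{eq:T}
\sum_{n\ge3}\frac{\1\{|S_n|\le\sqrt n\,\log\log n\}}{n\log n}<\infty .
\end{equation}
\item Let $F$ be real analytic near $\Delta$, and let $\cZ:=\{z\in\Delta:V\phi_t(z)=0\text{ for all }t\ge0\}$. The walk is transient on the part of $\cE$ where $(Z_n)$ has no limit point in $\cZ$.
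\end{enumerate}
\end{theorem}

On the line, critical fluctuations and oscillations also produce recurrence.

\begin{theorem}\label{thm:line}
Let $d=1$, and let $u$ be a stable equilibrium with $Vu=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:D} holds, or if $\Psi(t)\asymp\psi(t)\asymp t^r$ for some $r\ge0$, the walk is recurrent on $\cC_u$.
\item Otherwise $\Psi(t)\asymp t^re^{(\alpha-1/2)t}$ for some $\alpha\ge1/2$ and integer $r\ge0$. Almost surely on $\cC_u$ there is a real trigonometric polynomial $P\not\equiv0$ such that
\[
S_n=n^\alpha(\log n)^r\bigl(P(\log n)+o(1)\bigr).
\]
The walk is recurrent where $P$ takes both signs, and transient where $\inf|P|>0$. If the eigenvalues of $B$ with real part greater than $-1/2$ are real, then $P$ is constant and the walk is transient on $\cC_u$.
\end{enumerate}
\end{theorem}

We turn to the question of \cite{Ngoc}. In the next three statements $\A$ consists of the unit vectors $\pm e_1,\dots,\pm e_d$, possibly together with $0$, and $v_a=a$. Symmetries of the lattice then act on $\Delta$ by permuting coordinates.

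\begin{theorem}\label{thm:effective}
Let $u$ be a stable equilibrium with $Vu=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F$ commutes with the reflection $a\mapsto-a$, then $V\,DF(u)=AV$ on $T$ for a $d\times d$ matrix $A$. For $d=2$, the walk is recurrent on $\cC_u$ if all eigenvalues of $A$ have real part less than $1/2$, and transient on $\cC_u$ otherwise.
\item If $F$ commutes with all signed permutations of the axes and $u$ is fixed by them, then $A=\frac{2d\qeff-1}{2d-1}I$ for a real number $\qeff$, as in \eqref{eq:classical}. The walk is recurrent on $\cC_u$ if $q=\qeff$ satisfies \eqref{eq:qin}, and transient on $\cC_u$ otherwise.
\end{enumerate}
\end{theorem}

As a concrete case, we extend Saha's two-channel walk to $\Z^d$. The first two steps are independent uniform unit steps. Afterwards each of two independent channels recalls a uniform past step. A zero step is returned unchanged. A unit step is returned unchanged with probability $p\in(0,1)$, and is otherwise replaced by one of the other $2d-1$ unit steps, chosen uniformly. If the two returned values add up to zero, the walker stays put. Otherwise it takes one of the nonzero returned values, chosen uniformly. For $d=1$ this is the model of \cite{MRS2,Ngoc,Saha}.

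\begin{theorem}\label{thm:two}
The two-channel walk on $\Z^2$ is recurrent for $p<9/16$ and transient for $p\ge9/16$. For $d\ge3$ it is transient for every $p$.
\end{theorem}

Without symmetry, frequencies that are invisible in the linearized velocity can still drive the walk to infinity. On $\A=\{\pm e_1,\pm e_2\}$, let $\delta(z):=z_{e_1}+z_{-e_1}-z_{e_2}-z_{-e_2}$. For $k\ge2$ and $\lambda\in(0,1)$, consider the $k$-channel rule
\begin{equation}\label{eq:hidden}
F_{\pm e_1}=\frac14\Bigl(1+\lambda\delta\pm\frac{1-\lambda}2\,\delta^k\Bigr),\qquad F_{\pm e_2}=\frac14(1-\lambda\delta).
\end{equation}

\begin{proposition}\label{prop:hidden}
For the rule \eqref{eq:hidden}, $Z_n$ converges almost surely to the uniform vector $u$, and $V\,DF(u)=0$. The walk is recurrent if $\lambda\le1-\frac1{2k}$ and transient otherwise.
\end{proposition}

Here the effective drift is that of simple random walk for every $\lambda$. Removing the term in $\delta^k$ changes no derivative of order less than $k$ at $u$, yet it makes the walk recurrent for every $\lambda$, by Theorem~\ref{thm:effective}. Hence no fixed number of derivatives decides recurrence. The planar walk is also recurrent \emph{at} these thresholds, in contrast with \eqref{eq:qin}.

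\subsection{Proof strategy}

The first ingredient is a comparison, over a window of time, with a walk whose steps are independent and follow the mean-field path. The use of a change of measure comes from Curien and Laulin~\cite{CL}, who compare the diffusive planar ERW with simple random walk. We need the comparison from every state, with a moving reference path, and after pinning the endpoint. We obtain it by splitting the likelihood ratio into dyadic pieces that shrink toward the endpoint. This gives upper and lower bounds of the correct order for transition probabilities, and hence Theorem~\ref{thm:high}.

In the plane, a walk that stays at the diffusive scale around time $n$ hits a given site with probability of order $1/\log n$. This explains the weights in Theorem~\ref{thm:test}. Its first part is analogous to the theorem of Conze~\cite{Conze} and Schmidt~\cite{Schmidt} that a planar stationary walk satisfying the central limit theorem is recurrent.

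The second ingredient is an expansion at a stable equilibrium. We apply the recursion for $Z_n-u$ to all polynomials up to a fixed degree, which makes it linear up to negligible errors. This is the Carleman linearization of differential equations~\cite{KS}; a one-dimensional expansion in powers of the slow mode appears in \cite{MRS1}. We find that each coordinate of $S_n/\sqrt n$ is either tight, or Gaussian with diverging variance, or dominated by a growing deterministic function of a random amplitude. In the last two cases \eqref{eq:T} holds.

\textbf{Organization.} Section~\ref{sec:comparison} contains the comparison and the proof of Theorem~\ref{thm:high}. Section~\ref{sec:test} proves Theorem~\ref{thm:test}. The expansion is derived in Section~\ref{sec:SA} and used in Section~\ref{sec:main} to prove Theorems~\ref{thm:main} and~\ref{thm:line}. Section~\ref{sec:channels} treats the multi-channel models, and Section~\ref{sec:conclusion} lists what remains open. Two auxiliary results are proved in the appendices. Throughout, $c$ and $C$ are positive constants that may change from line to line.

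\section{Comparison with independent steps}\label{sec:comparison}

We first reduce to uniformly elliptic rules. We then estimate the transition probabilities and deduce the results for $d\ge3$.

\subsection{Localization}\label{subsec:local}

The pair $(n,N_n)$ is a Markov chain. If two rules agree on a set $U\subset\Delta$, their chains started from the same state can be coupled so that they agree until $Z_n$ leaves $U$. Hence an asymptotic property that holds almost surely for one rule, from every starting state, holds almost surely for the other on the event that $Z_n\in U$ for all large $n$.

Composing $F$ with the Euclidean projection onto $\{z\in\Delta:\min_az_a\ge\delta_0\}$ preserves H\"older continuity and does not change $F$ where $\min_aF_a\ge\delta_0$. Letting $\delta_0\downarrow0$ along a sequence, we see that statements on $\cE$ may be proved under the assumption
\begin{equation}\label{eq:elliptic}
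F_a(z)\ge\delta_0>0\qquad\text{for all }a\in\A,\ z\in\Delta .
\end{equation}
In the rest of this section $F$ is $\gamma$-H\"older and satisfies \eqref{eq:elliptic}. Constants do not depend on the time or on the state of the chain.

\subsection{Bounds on transition probabilities}

Let $\Gamma$ be the lattice generated by the differences $v_a-v_b$, and fix one displacement $v_*$. Then $S_m\in mv_*+\Gamma$, and $\Z^d/\Gamma$ is a finite cyclic group generated by $v_*$. Denote its order by $\varpi$. We call a time $m$ \emph{admissible} for $x$ if $x\in mv_*+\Gamma$. The admissible times for $x$ form one residue class modulo $\varpi$.

\begin{lemma}\label{lem:independent}
Let $\Sigma_\ell$ be the total displacement of $\ell\ge0$ independent steps, each of which takes every type with probability at least $\delta_0$. Then
\[
\Pp(\Sigma_\ell=x)\le C(\ell+1)^{-d/2}\exp\Bigl(-\frac{c|x-\E\Sigma_\ell|^2}{\ell+1}\Bigr).
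\]
For every $M$ there are $c_M>0$ and $\ell_M$ such that $\Pp(\Sigma_\ell=x)\ge c_M\ell^{-d/2}$ whenever $\ell\ge\ell_M$ is admissible for $x$ and $|x-\E\Sigma_\ell|\le M\sqrt\ell$.
\end{lemma}

\begin{proof}
This is the classical local limit theorem, and we only indicate why it is uniform. Let $\Gamma^*:=\{\theta:\theta\cdot\Gamma\subset2\pi\Z\}$. The characteristic function of each step has modulus at most $\exp(-c\dist(\theta,\Gamma^*)^2)$. Fourier inversion gives the bound $C(\ell+1)^{-d/2}$. The steps are bounded, and the covariance of $\Sigma_\ell$ lies between $c\ell I$ and $C\ell I$. Taylor's formula in the inversion integral therefore gives the Gaussian approximation with a uniform error $o(\ell^{-d/2})$, and hence the lower bound. Finally, on $\{\Sigma_\ell=x\}$ one half of the sum deviates from its mean by at least $|x-\E\Sigma_\ell|/2$. Apply Hoeffding's inequality to that half and the uniform bound to the other.
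\end{proof}

Given the state at time $n$, define the \emph{mean path started at $n$} by
\[
\bar N_n:=N_n,\qquad q_i:=F(\bar N_i/i),\qquad \bar N_{i+1}:=\bar N_i+q_i,\qquad \bar S_i:=V\bar N_i\qquad(i\ge n).
\]
It is $\F_n$-measurable. Put $L_n:=n^{2\gamma/(1+\gamma)}$, so that $L_n=n$ for Lipschitz rules.

\begin{proposition}\label{prop:kernel}
There is $\varepsilon\in(0,1)$ such that, whenever $1\le\ell:=m-n\le\varepsilon L_n$,
\begin{align}
\Pp(S_m=x\mid\F_n)&\le C\ell^{-d/2}\exp\bigl(-c|x-\bar S_m|^2/\ell\bigr),\label{eq:upper}\\
\Pp\Bigl(\max_{n\le i\le m}|N_i-\bar N_i|>y\sqrt\ell\Bigm|\F_n\Bigr)&\le Ce^{-cy^2}\qquad(y\ge0).\label{eq:deviation}
\end{align}
Moreover, if $\ell\ge\ell_M$, the time $m$ is admissible for $x$, and $|x-\bar S_m|\le M\sqrt\ell$, then
\begin{equation}\label{eq:lower}
\Pp(S_m=x\mid\F_n)\ge c'_M\ell^{-d/2}
\end{equation}
for a constant $c'_M>0$.
\end{proposition}

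\begin{proof}
Fix the state at time $n$. Let $\Qq$ be the law under which the types $\xi_{i+1}$, $n\le i<m$, are independent with laws $q_i$. For $I\subset[n,m)$ set
\[
g_i:=\log\frac{F_{\xi_{i+1}}(Z_i)}{q_i(\xi_{i+1})},\qquad D_I:=\exp\sum_{i\in I}g_i .
\]
The density of the law of the walk with respect to $\Qq$ is $D:=D_{[n,m)}$.

\smallskip
\emph{Step 1.} We show that, for $\varepsilon$ small enough,
\begin{equation}\label{eq:moments-D}
\E_\Qq D_I^s\le C\qquad\text{whenever }|s|\ge1\text{ and }s^2|I|\le50\,\ell .
\end{equation}
Let $Y:=\ell^{-1/2}\max_{n\le i\le m}|N_i-\bar N_i|$. Under $\Qq$, the process $N_i-\bar N_i$ is a sum of bounded independent centered vectors. Hoeffding's maximal inequality gives $\E_\Qq e^{c_0Y^2}\le C$ for some $c_0>0$. Put $d_i:=|F(Z_i)-q_i|$. Since $\ell^{1+\gamma}n^{-2\gamma}\le\varepsilon$,
\[
d_i^2\le C\Bigl(\frac{Y\sqrt\ell}{n}\Bigr)^{2\gamma}\le\frac{C\varepsilon(1+Y^2)}{\ell}.
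\]
By \eqref{eq:elliptic}, $|g_i|\le Cd_i$. Also $|\E_\Qq(g_i\mid\F_i)|\le Cd_i^2$, because the first-order term of the logarithm has mean zero. Hoeffding's lemma now gives $\E_\Qq(e^{2sg_i}\mid\F_i)\le e^{2C_1s^2d_i^2}$ for $|s|\ge1$. Hence $D_I^{2s}\exp(-2C_1s^2\sum_Id_i^2)$ has mean at most one. By the Cauchy--Schwarz inequality,
\[
(\E_\Qq D_I^s)^2\le\E_\Qq\exp\Bigl(2C_1s^2\sum_{i\in I}d_i^2\Bigr)\le\E_\Qq\exp\bigl(C_2\varepsilon(1+Y^2)\bigr).
\]
Choosing $\varepsilon\le c_0/C_2$ proves \eqref{eq:moments-D}.

\smallskip
\emph{Step 2.} We pin the endpoint and prove that
\begin{equation}\label{eq:pinned}
\E_\Qq(D^s;\,S_m=x)\le C\ell^{-d/2}\qquad\text{for }s\in\{-1,2\}.
\end{equation}
For $r\ge0$ let
\[
I_r:=\{i:2^{-r-1}\ell<m-i\le2^{-r}\ell\},\qquad p_r:=\frac{2^{r/2}}{1-2^{-1/2}} .
\]
The sets $I_r$ partition $[n,m)$, and only finitely many are nonempty. Moreover $\sum_r1/p_r=1$ and $(sp_r)^2|I_r|\le50\,\ell$. The variable $D_{I_r}$ does not depend on the last $j$ steps, for some $j$ with $j+1>2^{-r-1}\ell$. Applying Lemma~\ref{lem:independent} to those steps, and then \eqref{eq:moments-D}, we get
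\[
\E_\Qq\bigl(D_{I_r}^{sp_r};\,S_m=x\bigr)\le C2^{rd/2}\ell^{-d/2}.
\]
This also holds when $I_r$ is empty. H\"older's inequality for the measure $\Qq(\,\cdot\,;S_m=x)$ gives
\[
\E_\Qq(D^s;\,S_m=x)\le\prod_{r\ge0}\bigl(C2^{rd/2}\ell^{-d/2}\bigr)^{1/p_r}.
\]
Since $\sum_rr/p_r<\infty$, this proves \eqref{eq:pinned}.

\smallskip
\emph{Step 3.} By the Cauchy--Schwarz inequality,
\[
\frac{\Qq(S_m=x)^2}{\E_\Qq(D^{-1};S_m=x)}\le\E_\Qq(D;S_m=x)\le\E_\Qq(D^2;S_m=x)^{1/2}\,\Qq(S_m=x)^{1/2}
\]
whenever $\Qq(S_m=x)>0$. Together with \eqref{eq:pinned} and Lemma~\ref{lem:independent}, this gives \eqref{eq:upper} and \eqref{eq:lower}. The probability in \eqref{eq:deviation} is at most $(\E_\Qq D^2)^{1/2}\Qq(Y>y)^{1/2}\le Ce^{-cy^2}$.
\end{proof}

For arbitrary $n<m$, condition on the time $m-\ell$, where $\ell=\min\{m-n,\lfloor\varepsilon L_m/2\rfloor\}$. Then \eqref{eq:upper} gives
\begin{equation}\label{eq:sup}
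\sup_x\Pp(S_m=x\mid\F_n)\le C\bigl((m-n)^{-d/2}+L_m^{-d/2}\bigr).
\end{equation}

\subsection{Transience in high dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
(i) Under \eqref{eq:elliptic}, the estimate \eqref{eq:sup} gives $\sup_x\Pp(S_m=x)\le Cm^{-d\gamma/(1+\gamma)}$. The exponent exceeds one exactly when $\gamma>1/(d-1)$. The Borel--Cantelli lemma and localization finish the proof.

(ii) We use a restoring version of the power-law drifts of \cite{MV,NN}. Take $\A=\{0,\pm e_1,\dots,\pm e_d\}$ and $v_a=a$. With $y=Vz$, put
\[
F_0(z)=\frac1{2d+1},\qquad F_{\pm e_i}(z)=\frac1{2d+1}\Bigl(1\mp\frac12|y|^{\gamma-1}y_i\Bigr).
\]
This rule is positive and $\gamma$-H\"older, and $\varpi=1$. Start from any state. In what follows the constants do not depend on that state, provided that $N$ is large enough. Since
\[
\E|S_{n+1}|^2\le\E|S_n|^2+1-\frac{2}{2d+1}\,n^{-\gamma}\,\E|S_n|^{1+\gamma},
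\]
we have $\sum_{N\le n<2N}\E|S_n|^{1+\gamma}\le CN^{1+\gamma}$. So there is $M$ such that at least half of the times $n\in[N,2N)$ satisfy $\Pp(|S_n|\le M\sqrt{L_N})\ge1/2$. The mean path moves toward the origin by steps of length at most one, and hence $|\bar S_i|\le\max\{|S_n|,1\}$. Applying \eqref{eq:lower} with $\ell=\lfloor\varepsilon L_N\rfloor$, we obtain
\[
\sum_{N\le m<3N}\Pp(S_m=0)\ge cNL_N^{-d/2}.
\]
Let $\mathcal V_N$ count the visits to $0$ up to time $N$, and put $G_N:=\sum_{m\le N}L_m^{-d/2}$. Then $G_N\to\infty$, because $\gamma\le1/(d-1)$. Summing the last display over powers of $3$ gives $\E\mathcal V_N\ge cG_N$. Since $d\ge3$, the bound \eqref{eq:sup} gives $\E\mathcal V_N^2\le C(1+G_N)\E\mathcal V_N$. By the Paley--Zygmund inequality, $\Pp(\mathcal V_\infty=\infty)\ge c$ from every starting state. L\'evy's zero--one law shows that this probability is one. By ellipticity, every other site is then visited infinitely often as well.
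\end{proof}

\section{A recurrence test in the plane}\label{sec:test}

We now prove Theorem~\ref{thm:test} by estimating hitting probabilities in blocks of geometrically growing length. For parts (i) and (ii) we may assume \eqref{eq:elliptic}.

Choose $n_1$ large and set $n_{j+1}:=\lfloor(1+\varepsilon/4)n_j\rfloor$ and $J_j:=(n_{j+1},n_{j+2}]$. Then
\[
n_{j+1}-n_j\asymp n_j,\qquad\log n_j\asymp j,\qquad n_{j+3}-n_j\le\varepsilon n_j .
\]
Write $\bar N^j$, $\bar S^j$ and $q^j$ for the mean path started at $n_j$, and put
\[
Y_j:=n_j^{-1/2}\max_{n_j\le m\le n_{j+3}}\bigl(|N_m-\bar N^j_m|+|S_m-\bar S^j_m|\bigr).
\]
By \eqref{eq:deviation} and the Borel--Cantelli lemma,
\begin{equation}\label{eq:Yj}
\Pp(Y_j>y\mid\F_{n_j})\le Ce^{-cy^2},\qquad Y_j=o(\log j)\quad\text{a.s.}
\end{equation}
We apply the conditional Borel--Cantelli lemma to events in $\F_{n_{j+2}}$, conditioned on $\F_{n_j}$. This is done separately along even and odd $j$. Fix a site $x$.

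\subsection{The recurrent regime}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(i)}]
Let $d\in\{1,2\}$, and define the $\F_{n_j}$-measurable variable
\[
\theta_j(M):=n_j^{-1}\,\#\{m\in J_j:|\bar S^j_m|\le M\sqrt{n_j}\}.
\]

\emph{Step 1.} Every time in $J_j$ lies within distance $\varpi$ of a time in $J_j$ that is admissible for $x$, and the mean path has bounded increments. By \eqref{eq:lower}, for large $j$ the conditional expected number of visits to $x$ during $J_j$ is therefore at least $c\,n_j^{1-d/2}\theta_j(M)$, with $c$ depending on $M$. By \eqref{eq:sup}, the expected number of visits in $J_j$ from the first one onward is at most $C\log n_j$ if $d=2$, and at most $C\sqrt{n_j}$ if $d=1$. In both cases,
\[
\Pp(S_m=x\text{ for some }m\in J_j\mid\F_{n_j})\ge\frac{c\,\theta_j(M)}{j}.
\]
Hence the walk is recurrent on the event that $\sum_j\theta_j(M)/j=\infty$ for some integer $M$.

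\smallskip
\emph{Step 2.} For integers $M,y\ge1$,
\[
\sum_{m\in J_j}\frac{\1\{|S_m|\le M\sqrt m\}}{m\log m}\le\frac Cj\bigl(\theta_j(2M+y)+\1\{Y_j>y\}\bigr),
\]
where $C$ does not depend on $M$ or $y$. The series $\sum_jj^{-1}(\1\{Y_j>y\}-\Pp(Y_j>y\mid\F_{n_j}))$ converges almost surely, since it splits into three $L^2$-bounded martingales. Suppose that all the series in Step 1 converge. Since $\log\log n_j\sim\log j$, it follows from \eqref{eq:Yj} that the upper limit in \eqref{eq:R} is at most $Ce^{-cy^2}$ for every $y$. It is therefore zero. This proves the first assertion.

\smallskip
\emph{Step 3.} Suppose that the walk is diffusive on $E\subset\cE$, and let $\delta>0$. Choose $M$ such that $\Pp(|S_n|\le M\sqrt n\mid E)\ge1-\delta$ for all $n$. The normalized sums in \eqref{eq:R} are at most $1+o(1)$, and their conditional means are at least $1-\delta-o(1)$. By the reverse Fatou lemma, \eqref{eq:R} holds with conditional probability at least $1-\delta$. Let $\delta\downarrow0$.
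\end{proof}

\subsection{The transient regime}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(ii)}]
Call a visit to $x$ at time $m$ \emph{slow} if $|VF(Z_m)|\le m^{-1/8}$, and \emph{fast} otherwise. We treat the two kinds separately, always for large $j$. Along any mean path, $|q_{i+1}-q_i|\le C/i$.

\smallskip
\emph{Step 1.} We show that there are almost surely finitely many fast visits. If $Y_j\le n_j^{1/8}$, then $|VF(Z_m)-Vq^j_m|\le Cn_j^{-3/8}$ on $J_j$. A fast visit in $J_j$ must then occur at a time in the $\F_{n_j}$-measurable set
\[
\mathcal T_j:=\bigl\{m\in J_j:|Vq^j_m|\ge\tfrac12n_j^{-1/8},\ |\bar S^j_m-x|\le n_j^{5/8}\bigr\}.
\]
Cut $J_j$ into $O(n_j^{1/8})$ intervals of length at most $cn_j^{7/8}$, with $c$ small. On an interval that meets $\mathcal T_j$, all increments of $\bar S^j$ have a component at least $\frac14n_j^{-1/8}$ in one fixed direction. Such an interval contains at most $Cn_j^{3/4}$ points of $\mathcal T_j$. Thus $\#\mathcal T_j\le Cn_j^{7/8}$. By \eqref{eq:upper}, the probability of visiting $x$ at a time in $\mathcal T_j$ is at most $Cn_j^{-1/8}$. This is summable in $j$, and \eqref{eq:Yj} completes the step.

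\smallskip
\emph{Step 2.} After a slow visit at time $m$, the mean path started at $m$ satisfies
\[
|\bar S_{m+\ell}-x|\le\ell m^{-1/8}+C\ell^2/m\le2\sqrt\ell\qquad(\ell\le m^{1/4}).
\]
By \eqref{eq:lower}, applied to multiples $\ell$ of $\varpi$, the expected number of visits to $x$ in the next $m^{1/4}$ steps is at least $c\log m$. Stopping at the first slow visit in $J_j$ and using \eqref{eq:upper}, we get
\[
\Pp(\text{a slow visit occurs in }J_j\mid\F_{n_j})\le\frac{C}{jn_j}\sum_{m\in J_j\cup J_{j+1}}\exp\Bigl(-\frac{c|\bar S^j_m-x|^2}{n_j}\Bigr).
\]
By \eqref{eq:Yj}, almost surely for all large $j$, the inequality $|S_m|>\sqrt m\log\log m$ implies $|\bar S^j_m-x|\ge\frac12\sqrt{n_j}\log j$ for the times $m$ in this sum. The right-hand side is then at most
\[
C\sum_{m\in J_j\cup J_{j+1}}\frac{\1\{|S_m|\le\sqrt m\log\log m\}}{m\log m}+Ce^{-c(\log j)^2}.
\]
On the event \eqref{eq:T} this is summable in $j$, so there are finitely many slow visits. Since $x$ was arbitrary, $|S_n|\to\infty$.
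\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(iii)}]
Here we use the original rule. The sequence $Z_n$ is an Euler scheme for $\phi_t$ with step $1/(n+1)$ and bounded martingale noise; see \eqref{eq:SA} below. The Azuma--Hoeffding and Gronwall inequalities show that, almost surely for all large $n=2^j$,
\[
\max_{n\le m\le2n}|Z_m-\phi_{\log(m/n)}(Z_n)|\le n^{-1/3}.
\]
On the event in question, $Z_n$ eventually stays in a compact set disjoint from $\cZ$. As $z$ ranges over this set, the functions $t\mapsto V\phi_t(z)$ on $[0,1]$ form a compact family of analytic functions, none of which vanishes identically. If $|S_m|\le\sqrt m\log\log m$, then $|V\phi_{\log(m/n)}(Z_n)|\le Cn^{-1/3}$. By Lemma~\ref{lem:sublevel}, this happens for at most $Cn^{1-c}$ times $m\in[n,2n]$. Hence \eqref{eq:T} holds.
\end{proof}

\section{Stochastic approximation at a stable equilibrium}\label{sec:SA}

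Fix a stable equilibrium $u$. In this section we determine the size of $f(Z_n-u)$ for every linear form $f$. Constants may now depend on the starting state.

\subsection{Linearization on polynomials}

Choose $\kappa\in(0,1/4]$ and an inner product on $T$ such that $\langle Bx,x\rangle\le-2\kappa|x|^2$. For small $\rho>0$ we have $\langle F(u+x)-u,x\rangle\le(1-\kappa)|x|^2$ when $|x|\le2\rho$. Let $\chi:T\to[0,1]$ be smooth, equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge2\rho$. Replace $F(u+x)$ by $F(u+\chi(x)x)$. The new rule is smooth and positive, and it agrees with the old one near $u$. By Section~\ref{subsec:local}, it suffices to study this rule from an arbitrary state at a time $n_0$.

With $x_n:=Z_n-u$ and $H(x):=F(u+x)-u-x$, we have
\begin{equation}\label{eq:SA}
x_{n+1}=x_n+\frac{H(x_n)+\eta_{n+1}}{n+1},\qquad\langle H(x),x\rangle\le-\kappa|x|^2 .
\end{equation}
Here $\eta_{n+1}:=N_{n+1}-N_n-F(Z_n)$ is a bounded martingale difference. Its conditional covariance is $\Sigma+O(|x_n|)$, where $\Sigma:=\operatorname{diag}(u)-uu^\top$ is nondegenerate on $T$.

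We first note that, for every $p\ge2$,
\begin{equation}\label{eq:Lp}
\|x_n\|_p\le C_pn^{-\kappa}.
\end{equation}
Indeed, by \eqref{eq:SA} and Taylor's formula, the moments $m_k(n):=\E|x_n|^{2k}$ satisfy
\[
m_k(n+1)\le\Bigl(1-\frac{2k\kappa}{n+1}\Bigr)m_k(n)+Cn^{-2}m_{k-1}(n)+Cn^{-2k}.
\]
If $m_{k-1}(n)\le Cn^{-2(k-1)\kappa}$, the last two terms are $O(n^{-2k\kappa-3/2})$. Then $n^{2k\kappa}m_k(n)$ is bounded, and \eqref{eq:Lp} follows by induction.

Fix an integer $K\ge1/\kappa$. Let $\cP$ be the space of complex polynomials on $T$ of degree at most $K$ with no constant term, equipped with any norm. We multiply elements of $\cP$ by discarding the terms of degree greater than $K$. For $f\in\cP$, let $f'$ be its linear part, and let $\cL f\in\cP$ be the Taylor polynomial of degree $K$ of $x\mapsto Df(x)H(x)$. Then $\cL$ is a derivation of $\cP$, and
\begin{equation}\label{eq:L}
Df(x)H(x)=\cL f(x)+O(\|f\|\,|x|^{K+1}),\qquad(\cL f)'=f'B .
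\end{equation}
For $s>0$ we write $s^{\cL}:=e^{(\log s)\cL}$, and similarly $s^B$.

\begin{lemma}\label{lem:flow}
Let $f$ be a linear form on $T$. For every sufficiently small neighborhood $U$ of $u$,
\[
1+e^{t/2}\sup_{z\in U}|f(\phi_t(z)-u)|\asymp\Psi_f(t):=1+e^{t/2}\|e^{t\cL}f\|\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $x(t):=\phi_t(u+x)-u$, so that $|x(t)|\le e^{-\kappa t}|x|$. Differentiating $(e^{(t-s)\cL}f)(x(s))$ in $s$ and using \eqref{eq:L}, we obtain
\[
e^{t/2}\bigl|f(x(t))-(e^{t\cL}f)(x)\bigr|\le C|x|^{K+1}\int_0^t\Psi_f(t-s)e^{-s/2}\,ds\le C|x|^{K+1}\Psi_f(t).
\]
The last inequality holds because, by the Jordan decomposition, $\Psi_f$ is comparable to a nondecreasing function. This gives the upper bound. For the lower bound, note that $\sup_{|x|\le\rho'}|g(x)|\ge c(\rho')^K\|g\|$ for $g\in\cP$ and $\rho'\le1$. The error above is only of order $(\rho')^{K+1}$, so it suffices to take $\rho'$ small.
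\end{proof}

\subsection{Expansion of the process}

Let $\cP_\mu$ be the generalized eigenspace of $\cL$ for the eigenvalue $\mu$. Decompose
\[
\cP=\cP_>\oplus\cP_=\oplus\cP_<,\qquad f=f_>+f_=+f_<,
\]
according to whether $\Re\mu$ is greater than, equal to, or less than $-1/2$. Put
\[
\cP_*:=\cP_>\oplus\{f\in\cP_=:f'=0\},\qquad\Lambda_n(f):=(n^{-\cL}f)(x_n).
\]

Let $f_n:=n^{-\cL}f$. Then $f_{n+1}=f_n-\cL f_n/(n+1)+O(\|f_n\|n^{-2})$. By \eqref{eq:SA}, \eqref{eq:L} and Taylor's formula,
\[
\Lambda_{n+1}(f)-\Lambda_n(f)=\frac{Df_n(x_n)\eta_{n+1}}{n+1}+O\bigl(\|f_n\|(n^{-2}+n^{-1}|x_n|^{K+1})\bigr).
\]
Since $Df_n(x_n)=f'n^{-B}+O(\|f_n\||x_n|)$, the bound \eqref{eq:Lp} gives
\begin{equation}\label{eq:key}
\Lambda_{n+1}(f)-\Lambda_n(f)=\frac{f'n^{-B}\eta_{n+1}}{n+1}+\omega_{n+1}(f)+\varrho_{n+1}(f).
\end{equation}
Here all terms are linear in $f$, the term $\omega_{n+1}(f)$ is a martingale difference, and
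\begin{equation}\label{eq:errors}
\|\omega_{n+1}(f)\|_p\le C_p\|n^{-\cL}f\|\,n^{-1-\kappa},\qquad\|\varrho_{n+1}(f)\|_p\le C_p\|n^{-\cL}f\|\,n^{-2}.
\end{equation}
We use Burkholder's inequality in the following form: for $p\ge2$, the maximal partial sum of martingale differences $d_i$ has $L^p$ norm at most $C_p(\sum_i\|d_i\|_p^2)^{1/2}$.

\begin{proposition}\label{prop:expansion}
There is a random linear form $\Lambda$ on $\cP$, with moments of all orders, which vanishes on $\cP_<$ and equals $\lim_n\Lambda_n$ on $\cP_*$, such that
\begin{equation}\label{eq:expansion}
\sqrt n\,f(x_n)=\sqrt n\,\Lambda(n^{\cL}f)+M_n(f)+R_n(f),
\end{equation}
where
\[
M_n(f):=\sqrt n\sum_{i=n_0}^{n-1}\frac{(f_=)'(n/i)^B\eta_{i+1}}{i+1},\qquad\sup_n\|R_n(f)\|_p\le C_p\|f\|\quad(p\ge2).
\]
Moreover,
\begin{equation}\label{eq:block}
\Bigl\|\max_{n\le m\le2n}\bigl|f(x_m)-((m/n)^{\cL}f)(x_n)\bigr|\Bigr\|_p\le C_p\|f\|\,n^{-1/2}.
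\end{equation}
\end{proposition}

\begin{proof}
We have $f(x_n)=\Lambda_n(n^{\cL}f)$. Apply \eqref{eq:key} at time $i$ to $n^{\cL}f$. Its three terms have $L^p$ norms at most $C_p\|(n/i)^{\cL}f\|$ times $i^{-1}$, $i^{-1-\kappa}$ and $i^{-2}$, respectively. Fix a sufficiently small $\delta\in(0,\kappa)$. By linearity it suffices to consider three cases, with $\|f\|=1$.

If $f\in\cP_<$, then $\|(n/i)^{\cL}f\|\le C(i/n)^{1/2+\delta}$ for $i\le n$. Summing over $n_0\le i<n$ gives
\[
\|f(x_n)\|_p\le Cn^{-1/2}+C\Bigl(\sum_{i<n}\frac{(i/n)^{1+2\delta}}{i^2}\Bigr)^{1/2}+C\sum_{i<n}\frac{(i/n)^{1/2+\delta}}{i^2}\le Cn^{-1/2}.
\]

If $f\in\cP_>$, then $\|(n/i)^{\cL}f\|\le C(i/n)^{1/2-\delta}$ for $i\ge n$. Hence $\Lambda(f):=\lim_i\Lambda_i(f)$ exists almost surely and in $L^p$. Summing over $i\ge n$ gives $\|f(x_n)-\Lambda(n^{\cL}f)\|_p\le Cn^{-1/2}$.

If $f\in\cP_=$, then $\|(n/i)^{\cL}f\|\le C(i/n)^{1/2+\delta}$ for $i\ge n$. Since $\delta<\kappa$, the series in
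\[
\Lambda(f):=\Lambda_{n_0}(f)+\sum_{i\ge n_0}\bigl(\omega_{i+1}(f)+\varrho_{i+1}(f)\bigr)
\]
converges almost surely and in $L^p$. It equals $\lim_n\Lambda_n(f)$ when $f'=0$. In \eqref{eq:expansion} we then have $R_n(f)=-\sqrt n\sum_{i\ge n}(\omega_{i+1}+\varrho_{i+1})(n^{\cL}f)$, whose $L^p$ norm is $O(n^{-\kappa})$.

Finally, for $g$ in a basis of $\cP$, the maximum of $|\Lambda_m(n^{\cL}g)-\Lambda_n(n^{\cL}g)|$ over $n\le m\le2n$ has $L^p$ norm $O(n^{-1/2})$. By linearity the same holds for the supremum over a bounded set of $g$. Taking $g=(m/n)^{\cL}f$ proves \eqref{eq:block}.
\end{proof}

To use \eqref{eq:expansion} for lower bounds, we need to know that its leading coefficients do not vanish. The following fact is proved in Appendix~\ref{app:nonzero}.

\begin{proposition}\label{prop:nonzero}
If $g\in\cP_*$ and $g\ne0$, then $\Lambda(g)\ne0$ almost surely. If $\cP_\mu\cap\cP_*\ne\{0\}$, then $\mu$ is a sum of eigenvalues of $B$ with real part greater than $-1/2$.
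\end{proposition}

\subsection{The three regimes}

For a real linear form $f\ne0$ on $T$, put $\psi_f(t):=e^{t/2}\|fe^{tB}\|$. By the Jordan decomposition, each of $\|e^{t\cL}f\|$ and $\|fe^{tB}\|$ is comparable, as $t\to\infty$, to a function $t^re^{\beta t}$ with an integer $r\ge0$. The second is at most a constant times the first, since $(e^{t\cL}f)'=fe^{tB}$. Thus exactly one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $\Psi_f$ is bounded and $\psi_f(t)\to0$.
\item $\Psi_f(t)\asymp\psi_f(t)\asymp t^r$ for some $r\ge0$.
\item $\|e^{t\cL}f\|\asymp t^re^{\beta t}$, where either $\beta>-1/2$, or $\beta=-1/2$, $r\ge1$ and $\psi_f(t)=O(t^{r-1})$.
\end{enumerate}
Let $\Phi$ denote the standard normal distribution function.

\begin{proposition}\label{prop:regimes}
In case \textup{(I)}, $\sqrt n\,f(x_n)$ is bounded in $L^2$. In case \textup{(II)}, there are numbers $\sigma_n\asymp(\log n)^{r+1/2}$ such that
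\begin{equation}\label{eq:BE}
\sup_y\bigl|\Pp(\sqrt n\,f(x_n)\le y\sigma_n)-\Phi(y)\bigr|\le C(\log n)^{-1/4}.
\end{equation}
In case \textup{(III)}, there is almost surely a real trigonometric polynomial $P\not\equiv0$ such that
\begin{equation}\label{eq:drift}
f(x_n)=n^\beta(\log n)^r\bigl(P(\log n)+O((\log n)^{-1/3})\bigr).
\end{equation}
If the eigenvalues of $B$ with real part greater than $-1/2$ are real, then $P$ is constant.
\end{proposition}

\begin{proof}
By \eqref{eq:L}, $(f_=)'$ is the spectral component of $f$, for the action of $B$, on the line $\Re\mu=-1/2$.

\smallskip
\emph{Case \textup{(I)}.} Here $(f_=)'=0$, so $M_n(f)=0$. Also $\sqrt n\,\|n^{\cL}f\|$ is bounded. The claim follows from \eqref{eq:expansion}.

\smallskip
\emph{Case \textup{(II)}.} Now $\|(f_=)'s^B\|\asymp s^{-1/2}(1+\log s)^r$ for $s\ge1$. Let $d_i$ be the summands of $M_n(f)$, including the factor $\sqrt n$. Let $\sigma_n^2$ be the sum of their conditional variances, computed with the covariance of $\eta_{i+1}$ replaced by $\Sigma$. Since $\Sigma$ is nondegenerate,
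\[
\sigma_n^2\asymp\sum_{n_0\le i<n}\frac{(1+\log(n/i))^{2r}}{i}\asymp(\log n)^{2r+1}.
\]
We have $|d_i|\le Ci^{-1/2}(\log n)^r$. By \eqref{eq:Lp}, the true sum of conditional variances $\langle M\rangle$ differs from $\sigma_n^2$ by $O((\log n)^{2r})$ in $L^2$. The martingale Berry--Esseen inequality \cite[Theorem~1]{Haeusler} states that
\[
\sup_y|\Pp(M_n(f)\le y\sigma_n)-\Phi(y)|\le C\Bigl(\sigma_n^{-4}\sum_i\E d_i^4+\E|\sigma_n^{-2}\langle M\rangle-1|^2\Bigr)^{1/5}.
\]
The right-hand side is $O((\log n)^{-2/5})$. The other terms in \eqref{eq:expansion} are $O((\log n)^r)$ in $L^2$. Their sum therefore exceeds $\sigma_n(\log n)^{-1/4}$ in absolute value with probability $O((\log n)^{-1/2})$. This proves \eqref{eq:BE}.

\smallskip
\emph{Case \textup{(III)}.} The Jordan decomposition gives
\[
e^{t\cL}f=t^re^{\beta t}\Bigl(\sum_{\Re\mu=\beta}e^{\mathrm it\Im\mu}g_\mu+O(1/t)\Bigr),
\]
where the $g_\mu\in\cP_\mu$ are not all zero. They belong to $\cP_*$. This is clear if $\beta>-1/2$. If $\beta=-1/2$, taking linear parts and using $\psi_f(t)=O(t^{r-1})$ shows that $g_\mu'=0$. Set $P(t):=\sum_\mu\Lambda(g_\mu)e^{\mathrm it\Im\mu}$. It is real because $\cL$ and $\Lambda$ commute with complex conjugation. Proposition~\ref{prop:nonzero} shows that $P\not\equiv0$ almost surely, and it also gives the last assertion.

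It remains to bound $e_n(f):=M_n(f)+R_n(f)$ along the whole path. Let $\nu:=r-1/2$ if $\beta=-1/2$, and $\nu:=\dim T$ otherwise. For $g$ in the $\cL$-invariant subspace generated by $f$, we have
\[
\|(g_=)'s^B\|\le C\|g\|s^{-1/2}(1+\log s)^{\nu-1/2}\qquad(s\ge1).
\]
Burkholder's inequality gives $\|e_n(g)\|_p\le C_p\|g\|(\log n)^\nu$. By \eqref{eq:block}, for $n\le m\le2n$,
\[
e_m(f)=\sqrt{m/n}\;e_n\bigl((m/n)^{\cL}f\bigr)+\text{error},
\]
where the maximum of the errors over $m$ is bounded in $L^p$. Hence $\max_{n\le m\le2n}|e_m(f)|$ has $L^p$ norm $O((\log n)^\nu)$. Take $p=12$ and apply the Borel--Cantelli lemma along $n=2^j$. We get $e_n(f)=O((\log n)^{\nu+1/6})$ almost surely. Inserting this in \eqref{eq:expansion} proves \eqref{eq:drift}.
\end{proof}

\section{Recurrence and transience at a stable equilibrium}\label{sec:main}

We now combine the three regimes with the test of Section~\ref{sec:test}. Since $Vu=0$, each coordinate of $S_n/\sqrt n$ equals $\sqrt n\,f(x_n)$, where $f$ is a coordinate of $V$. By Lemma~\ref{lem:flow}, condition \eqref{eq:D} holds exactly when all these forms are of type (I).

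We argue for the modified rule of Section~\ref{sec:SA}. Almost sure conclusions pass to $\cC_u$ by localization. So does tightness: up to an event of arbitrarily small probability, $\cC_u$ is contained in the event that $|x_n|\le\rho$ from some fixed time onward, and there are finitely many states at that time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:D} holds, the walk is diffusive by Proposition~\ref{prop:regimes}. It is then recurrent by Theorem~\ref{thm:test}(i).

Suppose that \eqref{eq:D} fails. If some coordinate is of type (II), then \eqref{eq:BE} gives
\[
\Pp(|S_n|\le\sqrt n\log\log n)\le C(\log n)^{-1/4}.
\]
The series in \eqref{eq:T} therefore has finite expectation.

Otherwise some coordinate is of type (III). Fix a path on which \eqref{eq:drift} holds; the constants below depend on this path. We have $n^{\beta+1/2}(\log n)^r\ge c\log n$. Hence, for large $n$, the inequality $|S_n|\le\sqrt n\log\log n$ implies $|P(\log n)|\le C(\log n)^{-1/3}$. The translates of $P$ lie in a compact family of nonzero trigonometric polynomials, namely those with the same frequencies and the same moduli of coefficients. By Lemma~\ref{lem:sublevel}, the last inequality holds for a proportion at most $Cj^{-c}$ of the times $n\in[2^j,2^{j+1}]$. The series in \eqref{eq:T} is then bounded by $C\sum_jj^{-1-c}<\infty$.

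In both cases the walk is transient, by Theorem~\ref{thm:test}(ii). It cannot be diffusive, by part (i) of that theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Since $Vu=0$, there are displacements of both signs, so the displacements generate $\Z$ as a semigroup. If $S_n$ changes sign infinitely often, it visits a fixed bounded interval infinitely often. Ellipticity and the conditional Borel--Cantelli lemma then give recurrence.

If $V$ is of type (I), the walk is diffusive and Theorem~\ref{thm:test}(i) applies. If $V$ is of type (II), then \eqref{eq:BE} shows that, from every starting state, $S_n>0$ infinitely often with probability at least $1/2$. By L\'evy's zero--one law this probability is one, and the same is true for $S_n<0$. This proves (i).

If $V$ is of type (III), then \eqref{eq:drift} gives the expansion in (ii) with $\alpha=1+\beta$. Suppose that $P$ takes both signs. By almost periodicity, $P\ge c$ on arbitrarily late intervals of a fixed length, and $P\le-c$ on other such intervals. Thus $S_n$ changes sign infinitely often. If $\inf|P|>0$, then $|S_n|\to\infty$. The last assertion is contained in Proposition~\ref{prop:regimes}.
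\end{proof}

\section{Multi-channel models and the effective parameter}\label{sec:channels}

We first evaluate condition \eqref{eq:D} for symmetric rules, and then treat the two explicit models. For the latter we use two facts from Bena\"im~\cite[Sections~4 and~5]{Benaim}. The set of limit points of $(Z_n)$ is almost surely compact, invariant and internally chain transitive for $\phi_t$. If a set with these properties meets the basin of an attractor, it is contained in that attractor.

\subsection{Symmetric and asymmetric rules}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
For nearest-neighbor steps, $Vz=0$ exactly when $z$ is fixed by the reflection. In that case $F(z)$ is also fixed, so $VF(z)=0$. As $V$ maps $T$ onto $\R^d$, Hadamard's lemma gives $VF(z)=A(z)Vz$ near $u$, with a smooth matrix function $A(\cdot)$. Put $A:=A(u)$. Then
\[
V\,DF(u)=AV,\qquad\psi(t)\asymp\|e^{t(A-I/2)}\| .
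\]
The velocity $y(t):=V\phi_t(z)$ solves $\dot y=(A(\phi_t(z))-I)y$, and $A(\phi_t(z))-A=O(e^{-\kappa t})$ is integrable, uniformly for $z$ near $u$. By Gronwall's inequality, $\Psi$ is bounded whenever $\psi$ is. So \eqref{eq:D} holds exactly when all eigenvalues of $A$ have real part less than $1/2$. Theorem~\ref{thm:main} gives (i).

In (ii), $A$ commutes with all signed permutation matrices, so $A=\alpha I$. The cases $d=2$ and $d\ge3$ follow from (i) and Theorem~\ref{thm:high}. Let $d=1$. If $\alpha<1/2$, then \eqref{eq:D} holds, and if $\alpha=1/2$, then $\Psi\asymp\psi\asymp1$. If $\alpha>1/2$, we are in part (ii) of Theorem~\ref{thm:line}. Since $\dim T\le2$ and $B$ has the real eigenvalue $\alpha-1$, all its eigenvalues are real, and the walk is transient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
Along the flow, $\delta$ and $y=Vz$ satisfy
\[
\dot\delta=-(1-\lambda)\delta,\qquad\dot y_1=-y_1+\frac{1-\lambda}4\,\delta^k,\qquad\dot y_2=-y_2 .
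\]
These are coordinates on $\Delta$, so $u$ is a stable equilibrium that attracts all of $\Delta$. Hence $Z_n\to u$ almost surely. Since $k\ge2$, we have $V\,DF(u)=0$ and $\psi(t)\asymp e^{-t/2}$. Finally,
\[
y_1(t)=e^{-t}y_1(0)+\frac{1-\lambda}4\,\delta(0)^k\int_0^te^{-(t-s)}e^{-k(1-\lambda)s}\,ds .
\]
Thus $\Psi$ is bounded exactly when $k(1-\lambda)\ge1/2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The two-channel walk}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $r:=1-z_0$ be the proportion of nonzero steps, and put $\theta:=(2dp-1)/(2d-1)$. A channel returns the unit vector $e$ with probability $w_e=\theta z_e+(1-\theta)r/(2d)$. Listing the possible pairs of returned values gives
\begin{equation}\label{eq:two}
F_e=w_e(2-r-w_{-e}),\qquad VF(z)=\theta(2-r)Vz,\qquad1-F_0\ge r\Bigl(2-\frac32r\Bigr).
\end{equation}

\emph{Step 1.} We show that $r_n:=r(Z_n)$ stays away from zero. The number of nonzero steps is $nr_n\ge2$, so by \eqref{eq:two},
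\[
\E\Bigl(\frac1{r_{n+1}}\Bigm|\F_n\Bigr)=\frac1{r_n}\Bigl(1+\frac1n\Bigr)\Bigl(1-\frac{1-F_0(Z_n)}{nr_n+1}\Bigr)\le\frac1{r_n}-\frac1{3n}\Bigl(\frac1{r_n}-3\Bigr).
\]
Hence $\E(1/r_n)\le3$ for all $n\ge2$, and Fatou's lemma gives $\limsup_nr_n>0$ almost surely. Along the flow, $\dot r\ge r(1-\frac32r)$. The largest invariant subset of $\{r\ge3/5\}$ is therefore an attractor whose basin contains $\{r>0\}$. It follows that $\liminf_nr_n\ge3/5$ almost surely.

We have $w_e\ge cr$, $F_e\ge w_e^2$ and $F_0\ge w_ew_{-e}$. Thus $\Pp(\cE)=1$, and Theorem~\ref{thm:high} settles the case $d\ge3$. From now on $d=2$, so that $\theta=(4p-1)/3$.

\smallskip
\emph{Step 2.} Suppose that $\theta\le1/2$, and consider an orbit of the flow that stays in $\{r\ge1/2\}$ for all $t\in\R$. The velocity $y=Vz$ solves $\dot y=(\theta(2-r)-1)y$, with a coefficient at most $-1/4$. Since $y$ is bounded on $\R$, it vanishes. The difference $\delta$ between the horizontal and vertical frequencies then solves $\dot\delta=(\theta(2-\frac32r)-1)\delta$, so it vanishes for the same reason. Finally $\dot r=r(1-\frac54r)$, which forces $r=4/5$.

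Therefore $Z_n$ converges almost surely to the uniform vector $u$ on the five steps. By symmetry and the three equations above, the eigenvalues of $B$ are $\frac65\theta-1$ (twice), $\frac45\theta-1$ and $-1$. So $u$ is stable, and $A=\frac65\theta I$. By Theorem~\ref{thm:effective}, the walk is recurrent if $\theta<5/12$, that is, if $p<9/16$. It is transient if $5/12\le\theta\le1/2$.

\smallskip
\emph{Step 3.} Suppose that $\theta>1/2$. This range contains degenerate equilibria, so we argue directly. Put
\[
\Pi_n:=\prod_{i=2}^{n-1}\Bigl(1+\frac{\theta(2-r_i)}i\Bigr),\qquad X_n:=\frac{S_n\cdot e_1}{\Pi_n}.
\]
By \eqref{eq:two}, $(X_n)$ is a martingale. For $i\ge n$ we have $c(i/n)^\theta\le\Pi_i/\Pi_n\le C(i/n)^2$. Hence $\sum_{i\ge n}(X_{i+1}-X_i)^2\le Cn/\Pi_n^2$. In particular $X_n\to X_\infty$, and Burkholder's inequality gives
\[
\E(X_\infty^4\mid\F_n)\le C\bigl(X_n^2+n/\Pi_n^2\bigr)^2 .
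\]
If $r_n\ge1/2$, then $r_i\ge1/4$ for $n\le i\le2n$, and the horizontal components of these steps have conditional variance at least $c$. On this event,
\[
\E(X_\infty^2\mid\F_n)\ge X_n^2+cn/\Pi_n^2 .
\]
By the Cauchy--Schwarz inequality and Step 1, $\Pp(X_\infty\ne0\mid\F_n)\ge c$ for all large $n$. L\'evy's zero--one law gives $X_\infty\ne0$ almost surely. Since $\Pi_n\to\infty$, the walk is transient.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In dimension at least three, Lipschitz memory cannot make an elliptic walk recurrent. In the plane, recurrence at a stable equilibrium is equivalent to diffusivity and is decided by \eqref{eq:D}. Lattice symmetry reduces this condition to one effective parameter and recovers the thresholds \eqref{eq:qin} for any number of channels. In general, nonlinear terms of arbitrarily high order matter.

Two cases are not classified here. For an analytic planar rule, the limit set may meet $\cZ$ without being a stable equilibrium; it could be a degenerate equilibrium or a cycle with zero velocity. Theorem~\ref{thm:test} applies to such walks, but we have not turned it into a condition on $F$. On the line, Theorem~\ref{thm:line} does not decide the case in which $P$ never changes sign but $\inf|P|=0$, which requires nonreal slow eigenvalues. It would also be interesting to close the gap between \eqref{eq:R} and \eqref{eq:T}.

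\appendix

\section{An auxiliary sublevel estimate}\label{app:sublevel}

The following deterministic lemma is a discrete form of a classical estimate of van der Corput type.

\begin{lemma}\label{lem:sublevel}
Let $\mathcal K$ be a compact subset of $C^\infty([0,1],\R^d)$ whose elements have no zero of infinite order. There are $c,C>0$ such that, for all $g\in\mathcal K$, $n\ge1$ and $y\in(0,1]$,
\[
\#\{m\in[n,2n]:|g(\log(m/n))|\le y\}\le C(1+ny^c).
\]
\end{lemma}

\begin{proof}
By compactness there are $s_0$ and $\delta>0$ such that, for every $g\in\mathcal K$ and $t\in[0,1]$, some coordinate of $g$ has a derivative of order at most $s_0$ with modulus at least $2\delta$ at $t$. The derivatives of order at most $s_0+1$ are uniformly bounded. We can therefore cut $[0,1]$ into a bounded number of intervals, on each of which a fixed derivative, of order $s\le s_0$, of a fixed coordinate has modulus at least $\delta$.

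We may assume that $y<\delta$. Suppose that one of these intervals contains $k>2s$ of the points $\log(m/n)$ being counted. Then $s\ge1$, and we can select $s+1$ of these points at mutual distances at least $ck/n$. The divided difference of the coordinate at these points has modulus at least $\delta/s!$ and at most $Cy(n/k)^s$. Thus $k\le Cny^{1/s}$.
\end{proof}

\section{Nonvanishing of the leading coefficients}\label{app:nonzero}

This appendix proves Proposition~\ref{prop:nonzero}, in the notation of Section~\ref{sec:SA}. The first step is a version of the Poincar\'e--Dulac normal form. The second is Lindeberg's replacement method with Gaussian smoothing; Fournier and Printems~\cite{FP} use a related smoothing argument to obtain densities.

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
\emph{Step 1.} Choose a basis $(l_i)$ of the complex linear forms on $T$ that is closed under conjugation and consists of generalized eigenvectors of $l\mapsto lB$, with eigenvalues $\mu_i$. Call $i$ \emph{slow} if $\Re\mu_i>-1/2$. Let $h_i$ be the component of $l_i$ in $\cP_{\mu_i}$. By \eqref{eq:L}, $h_i'=l_i$. Hence the products $h^{\mathbf k}:=\prod_ih_i^{k_i}$ with $1\le|\mathbf k|\le K$ form a basis of $\cP$. Since $\cL$ is a derivation, $h^{\mathbf k}$ lies in the generalized eigenspace for $\sum_ik_i\mu_i$.

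It follows that $\cP_*$ is spanned by the $h^{\mathbf k}$ for which $\sum_ik_i\Re\mu_i>-1/2$, together with those for which this sum equals $-1/2$ and $|\mathbf k|\ge2$. As all $\Re\mu_i$ are negative, these products involve only slow indices. This proves the second assertion of the proposition. If there is no slow index, then $\cP_*=\{0\}$ and we are done.

The map $n^{-\cL}$ is an automorphism of $\cP$. For the products spanning $\cP_*$, the only error in multiplying values comes from the discarded terms, so
\[
\Bigl|\Lambda_n(h^{\mathbf k})-\prod_i\Lambda_n(h_i)^{k_i}\Bigr|\le Cn^{1/2}(\log n)^C|x_n|^{K+1}.
\]
By \eqref{eq:Lp} this tends to zero in probability. Hence $\Lambda(h^{\mathbf k})=\prod_i\Lambda(h_i)^{k_i}$ almost surely.

Let $T_s\subset T$ be the real spectral subspace of $B$ for the slow eigenvalues, and let $\pi$ be the spectral projection onto it. Define the real polynomial map $h:T\to T_s$ by $l_ih=h_i$ for slow $i$. Put $W_n:=\Lambda_n(h)$ and $W:=\Lambda(h)=\lim_nW_n$. We have shown that, for $0\ne g\in\cP_*$, the variable $\Lambda(g)$ is a nonzero polynomial in $W$. The zero set of such a polynomial has Lebesgue measure zero in $T_s$. It therefore suffices to prove that $W$ has a density.

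\smallskip
\emph{Step 2.} Let $G_n:=\sqrt n\,n^B$, acting on $T_s$. We have $h'=\pi$ and $\|n^Bn^{-\cL}h\|\le C(\log n)^C$, because the powers $n^{\mu_i}$ and $n^{-\mu_i}$ cancel in each spectral component. Apply \eqref{eq:key} and \eqref{eq:errors} to the coordinates of $G_nh$. This gives
\[
U_n:=G_n(W_{n+1}-W_n)=\frac{\sqrt n}{n+1}\,\pi\eta_{n+1}+\omega'_{n+1}+\varrho'_{n+1},
\]
where $\omega'_{n+1}$ is a martingale difference and
\[
\|\omega'_{n+1}\|_3\le Cn^{-1/2-\kappa}(\log n)^C,\qquad\|\varrho'_{n+1}\|_3\le Cn^{-3/2}(\log n)^C .
\]
Set $\Sigma_s:=\pi\Sigma\pi^\top$, which is nondegenerate on $T_s$. Using \eqref{eq:Lp} once more,
\begin{equation}\label{eq:match}
\E\bigl|\E(U_n\mid\F_n)\bigr|+\E\Bigl|\E(U_nU_n^\top\mid\F_n)-\frac{n\Sigma_s}{(n+1)^2}\Bigr|+\E|U_n|^3\le Cn^{-1-\kappa/2}.
\end{equation}

Let $(\zeta_i)$ be independent centered Gaussian vectors with covariance $\Sigma_s$, independent of the walk, and put
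\[
\Xi_n:=\sum_{i\ge n}\frac{i^{-B}\zeta_i}{i+1}.
\]
The series converges in $L^2$ because the eigenvalues on $T_s$ are slow, and $\Xi_n\to0$ in $L^2$. The terms with $n<i\le2n$ show that the covariance of $G_n\Xi_{n+1}$ is at least $cI$.

Let $\varphi:T_s\to[-1,1]$ be continuous. By Gaussian smoothing, the derivatives of order at most three of
\[
\varphi_n(y):=\E\varphi(G_n^{-1}y+\Xi_{n+1})
\]
are bounded by a constant that does not depend on $\varphi$ or $n$. Moreover,
\[
\E\varphi(W_{n+1}+\Xi_{n+1})-\E\varphi(W_n+\Xi_n)=\E\varphi_n(G_nW_n+U_n)-\E\varphi_n\Bigl(G_nW_n+\frac{\sqrt n}{n+1}\zeta_n\Bigr).
\]
Expand both terms at $G_nW_n$ to second order, with a third-order remainder. By \eqref{eq:match}, their difference is at most $Cn^{-1-\kappa/2}$ in absolute value. Summing from $n$ to infinity gives
\[
|\E\varphi(W)-\E\varphi(W_n+\Xi_n)|\le Cn^{-\kappa/2},
\]
uniformly in $\varphi$. Thus the law of $W$ is the limit in total variation of the laws of $W_n+\Xi_n$. Each of these is absolutely continuous, and so is the law of $W$.
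\end{proof}

\end{document}
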